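\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\avg}{\mathcal{M}}
\newcommand{\hd}[1]{\paragraph{\textmd{\emph{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Non-existence of local solutions to Kirchhoff equations in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical local existence theorem for Kirchhoff equations requires a Lipschitz continuous nonlinearity, strict hyperbolicity, and data in $H^{3/2}\times H^{1/2}$. We show that none of these assumptions can be dropped. If any one of them is relaxed, the Cauchy problem can have no solution bounded in $H^{1+\ep}$, for any $\ep>0$ and on any time interval. In the first two cases the data are smooth.

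We prove analogous results in the presence of a strong damping with exponent less than $1/2$. They show that the existence region found by Ghisi and Gobbino is optimal, up to one borderline case.

Non-existence also occurs for every prescribed smooth nonlinearity with a critical point of finite order. If the critical point is nondegenerate, local existence fails in $H^{s}\times H^{s-1}$ for every $1<s<5/4$.

The proofs combine a resonant transfer of energy to high frequencies with the Baire category theorem.

\vspace{3ex}
\noindent{\bf Mathematics Subject Classification 2020:} 35L72, 35L80, 35L90, 35A01.
\end{abstract}

\section{Introduction}

We work in a real separable Hilbert space $H$, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, on which a nonnegative self-adjoint operator $A$ is given. We study the Cauchy problem
\begin{equation}\label{K}
u''(t)+2\delta A^{\sigma}u'(t)+m\left(|A^{1/2}u(t)|^{2}\right)Au(t)=0,
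\qquad u(0)=u_{0},\quad u'(0)=u_{1}.
\end{equation}
Here $m:[0,+\infty)\to[0,+\infty)$ is continuous, $\delta\geq0$, and $0\leq\sigma<1/2$. When $\delta=0$ we agree that $\sigma=0$, so the case $\sigma=0$ includes the undamped equation
$$u_{tt}-m\left(\int_{\Omega}|\nabla u|^{2}\,dx\right)\Delta u=0.$$
We write $V_{\alpha}:=D(A^{\alpha+1/2})\times D(A^{\alpha})$ for the abstract version of $H^{1+2\alpha}\times H^{2\alpha}$, and $V_{\infty}$ for the intersection of these spaces.

\hd{The three barriers}

For $\sigma=0$, a local solution exists if $m$ is Lipschitz continuous, $m(|A^{1/2}u_{0}|^{2})>0$, and the data lie in $V_{1/4}$. This theorem originates with Bernstein~\cite{bernstein}; see Arosio and Panizzi~\cite{ap} for this form of it. Ghisi and Gobbino~\cite{gg:strong} call its three hypotheses the barriers of the theory. They list local existence in Sobolev spaces beyond each of them as an open problem.

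Several results do cross the barriers. Hirosawa~\cite{hirosawa} treated non-Lipschitz and degenerate nonlinearities in classes of Gevrey type. If $m$ is positive and log-Lipschitz, his result gives existence in $V_{\infty}$. Some degenerate problems were solved by Yamazaki~\cite{yamazaki}. Below $V_{1/4}$, solutions exist for lacunary data~\cite{gg:gap}, and Martinez~\cite{martinez} obtained weak solutions for data in $V_{1/8}$ with small energy. For Pohozaev's nonlinearity $m(x)=(1+x)^{-2}$, Campos, Killip and Visan~\cite{ckv} constructed global solutions for all data in $V_{0}$, with a priori bounds in every $V_{\alpha}$.

\hd{Equations with strong damping}

A damping with $\sigma>0$ moves the barriers. Let $m$ be $\beta$-H\"older continuous with $\inf m>0$, and let $\alpha<1/4$. According to \cite[Theorem~2.2]{gg:strong}, problem (\ref{K}) is locally solvable in $V_{\alpha}$ provided that
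\begin{equation}\label{region}
4\alpha\beta\geq1-2\sigma .
\end{equation}
This condition excludes the derivative loss of Colombini, De Giorgi and Spagnolo~\cite{dgcs} for the linearized equation
\begin{equation}\label{L}
w''(t)+2\delta A^{\sigma}w'(t)+c(t)Aw(t)=0 .
\end{equation}
The behavior of the nonlinear problem when (\ref{region}) fails was left open in~\cite{gg:strong}.

\hd{Previous negative results}

The linear counterexamples of \cite{dgcs,cs,gg:linear,gg:deg} do not settle these questions. In (\ref{K}) the coefficient depends on the solution, and a growing component disturbs the resonance that makes it grow.

The closest earlier work is \cite{gg:loss}, where non-Lipschitz or degenerate nonlinearities produce solutions that lose derivatives instantly. Those solutions exist and remain in $V_{1/4}$. Whether a local solution in $V_{1/4}$ always exists is posed there as an open problem. More recently, blow-up at a positive time was obtained for an equation with an external force~\cite{gg:road,gg:billiards}. We know of no earlier example of local non-existence.

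\hd{Our results}

We answer these questions in the negative. For $\sigma=0$, in each of the following situations there are $m$ and $(u_{0},u_{1})$ for which no local solution is bounded in $D(A^{1/2+\ep})$, however small $\ep>0$ is.
\begin{itemize}
\item $m$ is positive and H\"older continuous of every order less than one, and the data are in $V_{\infty}$ (Theorem~\ref{thm:holder}).
\item $m$ is nonnegative and of class $C^{\infty}$, and the data are in $V_{\infty}$ (Theorem~\ref{thm:deg}).
\item $m$ is positive and of class $C^{1}$, and the data are in $V_{\alpha}$ for a given $\alpha<1/4$ (Theorem~\ref{thm:rough}).
\end{itemize}
The same theorems cover $\sigma>0$, and they show that (\ref{region}) is also necessary. In these results $m$ is part of the construction. In Theorem~\ref{thm:fixed} it is prescribed, and it can be a polynomial such as $1+(x-1)^{2}$ or $2+(x-1)^{3}$.

\hd{Overview of the technique}

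For data with finitely many Fourier components and smooth $m$, problem (\ref{K}) is a system of ordinary differential equations with a unique solution. A category argument reduces non-existence to rapid growth for a dense set of such systems. The use of Baire's theorem in place of a gluing procedure is borrowed from the linear constructions of~\cite{gg:residual}.

To produce growth, we start from an idea of~\cite{gg:loss}. The low frequencies drag $|A^{1/2}u|^{2}$ through the domain of $m$, so we may modify $m$ ahead of the solution without changing the past. The parametric resonance of~\cite{dgcs} can then give a component of frequency $\lambda$ an energy of order almost $1/\lambda$. This is the size that corresponds to $V_{1/4}$.

The new step is to carry that energy to much higher frequencies. The solution meets a long sequence of tiny bumps of $m$, each designed from the state in which the solution reaches it. Through its second derivative, each bump moves some energy from one component to another of about twice the frequency. After $O(\log\lambda)$ doublings, half of the energy is at frequency $\lambda^{r}$, where $r$ is limited only by the damping.

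The interaction we use is the three-frequency resonance that appears in the normal form of Baldi and Haus~\cite{bh}, and that drives the small chaotic exchanges in~\cite{bggh}. Moving energy along a geometric sequence of frequencies is also the strategy of~\cite{gg:road}, and is in the spirit of~\cite{ckstt}. Since our bumps are chosen by feedback, we need no heteroclinic orbits and no stability analysis.

When $m$ is prescribed, the control comes from the data. Near a critical point of $m$, components of intermediate frequency act on the high frequencies as an arbitrary input, and the averaged system is approximately controllable.

\hd{Conclusions}

In the scale $V_{\alpha}$ with $\alpha>0$, and apart from one borderline case, the limits suggested by the linear theory are the true limits of local solvability. Two questions are not decided here. We do not exclude solutions that lie in the energy space $V_{0}$ and in no better Sobolev space. We also prove nothing about rough data for the particular law $m(x)=1+x$, which has no critical points.

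\hd{Structure of the paper}

Section~\ref{sec:statements} contains the statements, and section~\ref{sec:baire} the category argument. The cascade is built in section~\ref{sec:cascade}. Section~\ref{sec:control} provides the tools for prescribed nonlinearities. The main results are proved in section~\ref{sec:proofs}.

\section{Notation and statement of main results}\label{sec:statements}

\hd{Functional spaces}

Throughout the paper $\{e_{k}\}$ is a complete orthonormal system with $Ae_{k}=\lambda_{k}^{2}e_{k}$, and we call $\lambda_{k}\geq0$ the frequency of $e_{k}$. We assume that, for some $d>0$,
\begin{equation}\label{gaps}
\lambda_{k}\to+\infty,
\qquad\qquad
\min_{k}|\lambda_{k}-\lambda|\leq d\quad\forall\lambda\geq0 .
\end{equation}
This holds for the Dirichlet Laplacian on every nonempty bounded open set. Indeed, if $f=\phi(x)\exp(i\lambda x_{1})$ with a fixed test function $\phi$, then $|(A-\lambda^{2})f|\leq C(1+\lambda)|f|$. Hence some eigenvalue lies within $C(1+\lambda)$ of $\lambda^{2}$.

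A datum $(u_{0},u_{1})$ is \emph{finite} if it has finitely many nonzero Fourier components.

For $\beta>0$, let $C^{\beta}$ be the Banach space of functions on $[0,+\infty)$ with bounded continuous derivatives of orders $0,\ldots,\lfloor\beta\rfloor$. If $\beta$ is not an integer, the last derivative is also required to be uniformly H\"older continuous of order $\beta-\lfloor\beta\rfloor$. For $\beta\in(0,+\infty]$, let $C^{\beta-}$ be the Fr\'echet space $\bigcap_{\beta'<\beta}C^{\beta'}$. A set is \emph{residual} if it contains a countable intersection of dense open sets.

\begin{defn}
Let $\ep>0$. An \emph{$\ep$-solution} to (\ref{K}) is a bounded function $u:[0,t_{0}]\to D(A^{1/2+\ep})$, for some $t_{0}>0$, whose Fourier components are of class $C^{2}$ and satisfy (\ref{K}) componentwise.
\end{defn}

Every weak solution in $L^{\infty}((0,t_{0}),D(A^{1/2+\ep}))$ is an $\ep$-solution. No energy inequality is required. An $\ep$-solution is also an $\ep'$-solution for $0<\ep'<\ep$.

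\hd{Main results}

In all statements $A$ satisfies (\ref{gaps}), $\delta\geq0$, and $0\leq\sigma<1/2$.

\begin{thm}[Non-Lipschitz nonlinearity]\label{thm:holder}
Let $0<\beta\leq1-2\sigma$, and let $X$ be the set of triples $(m,u_{0},u_{1})\in C^{\beta-}\times V_{\infty}$ with $\inf m>0$.

For a residual set of triples in $X$, problem (\ref{K}) has no $\ep$-solution for any $\ep>0$ such that $2\ep(1-\beta)\geq\sigma$. This range always contains $\ep=1/4$, and it contains every $\ep>0$ when $\sigma=0$.
\end{thm}

\begin{thm}[Degenerate nonlinearity]\label{thm:deg}
Let $\beta:=1/\sigma-2$, with $\beta:=+\infty$ if $\sigma=0$.

There exist a nonnegative $m\in C^{\beta-}$ and $(u_{0},u_{1})\in V_{\infty}$, with $m(|A^{1/2}u_{0}|^{2})=0$, such that problem (\ref{K}) has no $\ep$-solution for any $\ep>\sigma/2$.
\end{thm}

\begin{thm}[Rough data]\label{thm:rough}
Let $\alpha\in(0,1/4)$ and $\beta>0$ satisfy $4\alpha\beta<1-2\sigma$.

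There exist $m\in C^{\beta}$, arbitrarily close to the constant $1$, and arbitrarily small $(u_{0},u_{1})\in V_{\alpha}$, such that problem (\ref{K}) has no $\ep$-solution for any
$$\ep>\frac{2\sigma\alpha}{1-4\alpha\beta}.$$
This range always contains $\ep=\alpha$, and it contains every $\ep>0$ when $\sigma=0$.
\end{thm}

\begin{thm}[Prescribed nonlinearity]\label{thm:fixed}
Let $m$ be locally Lipschitz continuous. Assume that there are $s_{0}>0$, $\mu>0$, $B\neq0$ and an integer $\beta\geq2$ such that
$$m(x)=\mu+B(x-s_{0})^{\beta}+o(|x-s_{0}|^{\beta})\qquad\mbox{as }x\to s_{0}.$$
Let $\alpha>0$ satisfy $4\alpha\beta<1-2\sigma$.

Then, for a residual set of data in $\{(u_{0},u_{1})\in V_{\alpha}:|A^{1/2}u_{0}|^{2}=s_{0}\}$, problem (\ref{K}) has no $\alpha$-solution.
\end{thm}

Together with the known existence theorems, these results determine where local existence holds. Given $\alpha>0$ and $\beta\in(0,1]$, we call the pair $(\alpha,\beta)$ \emph{solvable} if the following is true. For every $\beta$-H\"older continuous $m$ (Lipschitz if $\beta=1$) with $\inf m>0$, and every datum in $V_{\alpha}$, there is a local solution with $(u,u')$ continuous in $V_{\alpha}$.

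\begin{cor}[The region of local solvability]\label{cor:map}
\mbox{}
\begin{enumerate}
\item[(1)] If $\sigma=0$, then $(\alpha,\beta)$ is solvable if and only if $\alpha\geq1/4$ and $\beta=1$.
\item[(2)] Let $\delta>0$ and $0<\sigma<1/2$. A pair with $\alpha<1/4$ is solvable if and only if $4\alpha\beta\geq1-2\sigma$. A pair with $\alpha\geq1/4$ is solvable if $\beta>1-2\sigma$, and it is not solvable if $\beta<1-2\sigma$.
\end{enumerate}
\end{cor}

\begin{rmk}
The exponent $1/\sigma-2$ in Theorem~\ref{thm:deg} is the threshold found in~\cite{gg:deg} for the degenerate linear equation. For $\sigma<1/3$ our degenerate nonlinearity is of class $C^{1}$.
\end{rmk}

\begin{rmk}
For $\sigma=0$ and $\beta=2$, Theorems~\ref{thm:rough} and~\ref{thm:fixed} cover all $0<\alpha<1/8$. Thus they stop exactly at the exponent of~\cite{martinez}. In view of~\cite{ckv}, some assumption on the shape of $m$ is necessary in Theorem~\ref{thm:fixed}.
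\end{rmk}

\section{From growth of norms to non-existence}\label{sec:baire}

Fix $\ep>0$. We call a triple $(m,u_{0},u_{1})$ \emph{$R$-inflating} if $m$ is locally Lipschitz continuous, the datum is finite, and the solution to the corresponding finite system satisfies $|A^{1/2+\ep}u(t)|>R$ for some $t\in[0,1/R]$.

\begin{lemma}\label{lemma:baire}
Let $X$ be a metric space of triples in which convergence implies locally uniform convergence of $m$ and convergence of the data in $H\times H$. Assume that, for every $R\geq1$, the $R$-inflating triples of $X$ are dense in $X$.

Then the triples with no $\ep$-solution are residual in $X$.
\end{lemma}

\begin{proof}
Let $F_{R}$ be the set of triples that admit an $\ep$-solution on $[0,1/R]$ with $|A^{1/2+\ep}u(t)|\leq R$. Every triple with an $\ep$-solution belongs to $F_{R}$ for some integer $R$. Thus it suffices to show that $F_{R}$ is closed and has empty interior.

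Take a convergent sequence in $F_{R}$, with solutions $u^{i}$. The functions $|A^{1/2}u^{i}|^{2}$ are uniformly bounded, and so are the coefficients in the equations. Hence each Fourier component of $u^{i}$ is bounded in $C^{2}$. Along a subsequence, every component converges in $C^{1}$ to the corresponding component of a function $u$ with $|A^{1/2+\ep}u(t)|\leq R$. The frequencies above $\lambda$ contribute at most $R^{2}\lambda^{-4\ep}$ to $|A^{1/2}u^{i}|^{2}$, so $|A^{1/2}u^{i}|^{2}\to|A^{1/2}u|^{2}$ uniformly. Therefore $u$ solves the limit problem, and $F_{R}$ is closed.

Each component of an $\ep$-solution satisfies a linear equation, so it vanishes if its data vanish. For an $R$-inflating triple, any $\ep$-solution therefore coincides with the unique solution of the finite system. Such a triple is not in $F_{R}$.
\end{proof}

In our applications $X$ is a nonempty open subset of a complete metric space, so residual sets are dense. By monotonicity in $\ep$, each theorem involves only countably many values of $\ep$, and we may treat them one at a time.

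\section{The energy cascade}\label{sec:cascade}

Given integers $1\leq k_{0}<K\leq n$, we use the parameters
\begin{equation}\label{param}
\rho:=n^{-8},\qquad 0<\kappa\leq\rho^{6},\qquad T:=\frac{1}{\kappa\rho^{3}},\qquad N_{j}:=2^{j+2}n-j-1 .
\end{equation}
The index $j$ always ranges from $k_{0}$ to $K$. Note that $2^{j+1}n\leq N_{j}\leq2^{j+2}n$ and $N_{j+1}=2N_{j}+j$.

\begin{prop}[Cascade]\label{prop:cascade}
There exist absolute constants $n_{0}$ and $C_{0},C_{1},\ldots$ with the following property. Let $n\geq n_{0}$, $\mu>0$ and $\tau>0$. Let $(w_{0},w_{1})$ be a finite datum with
$$s_{0}:=|A^{1/2}w_{0}|^{2},\qquad v:=2\langle Aw_{0},w_{1}\rangle\neq0 .$$
Let $f_{j}$ be distinct elements of $\{e_{k}\}$, orthogonal to $w_{0}$ and $w_{1}$, with frequencies $\ell_{j}$. Assume that
\begin{itemize}
\item[(H1)] $|\ell_{j}-\pi N_{j}/(\tau\sqrt{\mu})|\leq d$ and $T\tau(d\sqrt{\mu}+\delta\ell_{j}^{2\sigma})\leq1$ for every $j$,
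\item[(H2)] for every continuous $c:[0,T\tau]\to[0,2\mu]$, the solution to (\ref{L}) with datum $(w_{0},w_{1})$ satisfies
$$\left|\frac{d^{2}}{dt^{2}}|A^{1/2}w(t)|^{2}\right|\leq\frac{|v|}{2T\tau}\qquad\forall t\in[0,T\tau].$$
\end{itemize}
Let $\eta_{j}:=\exp(-n)$, except that $\eta_{k_{0}}:=1$ when $k_{0}>1$, and set
\begin{equation}\label{newdata}
u_{0}:=w_{0},\qquad u_{1}:=w_{1}+(\mu|v|\tau\rho)^{1/2}\sum_{j}\eta_{j}f_{j}.
\end{equation}

Then there exists $p\in C^{\infty}(\re)$, with compact support in $(0,2T)$ and with
\begin{equation}\label{pbounds}
|p|\leq1/2,\qquad\qquad|p^{(h)}|\leq C_{h}\,\kappa\,2^{-k_{0}}n^{h}\quad\forall h\geq0,
\end{equation}
for which the following holds. If $m$ is locally Lipschitz continuous and
\begin{equation}\label{mform}
m(s_{0}+v\tau s)=\mu(1+p(s))\qquad\forall s\in[-1,2T],
\end{equation}
then the solution to (\ref{K}) satisfies
\begin{equation}\label{arrival}
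\ell_{K}^{2}\langle u(t),f_{K}\rangle^{2}\geq|v|\tau\rho/4\qquad\mbox{for some }t\in[0,T\tau].
\end{equation}
\end{prop}

The proof occupies the rest of this section. Here $n$ is large, and all constants implied by $O(\cdot)$ are absolute.

\subsection{The rescaled system}

Let $p$ be any smooth function with $|p|\leq1/2$. Consider the finite system with datum (\ref{newdata}) and with $m$ given by (\ref{mform}) for all $s$. Let $w$ be the part of its solution $u$ orthogonal to the $f_{j}$, and let $\iota$ be the sign of $v$. We set
$$b(t):=\frac{|A^{1/2}w(\tau t)|^{2}-s_{0}}{v\tau},\qquad
x_{j}(t):=\frac{\ell_{j}\langle u(\tau t),f_{j}\rangle}{\sqrt{|v|\tau}},$$
$$y:=\sum_{j}x_{j}^{2},\qquad s:=b+\iota y,\qquad c:=1+p(s).$$
With $\Omega_{j}:=\tau\sqrt{\mu}\,\ell_{j}$ and $\gamma_{j}:=\tau\delta\ell_{j}^{2\sigma}$, the equations become
\begin{equation}\label{xeq}
x_{j}''+2\gamma_{j}x_{j}'+\Omega_{j}^{2}c\,x_{j}=0 .
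\end{equation}
Whatever $p$ is, (H1) and (H2) give
\begin{equation}\label{small}
|\Omega_{j}-\pi N_{j}|\leq\frac1T,\quad 0\leq\gamma_{j}\leq\frac1T,\quad b(0)=0,\quad b'(0)=1,\quad|b''|\leq\frac1{2T}\mbox{ on }[0,T].
\end{equation}
In particular $1/2\leq b'\leq3/2$ on $[0,T]$. We use nothing else about $b$.

Define $J_{j}>0$ and $\theta_{j}$ by
$$x_{j}=c^{-1/4}J_{j}^{1/2}\cos\theta_{j},\qquad x_{j}'=-\Omega_{j}c^{1/4}J_{j}^{1/2}\sin\theta_{j}.$$
If $p(0)=0$, then $J_{j}(0)=\rho\eta_{j}^{2}$. With $q:=c'/(4c)$, equation (\ref{xeq}) reads
\begin{equation}\label{polar}
(\log J_{j})'=2q\cos2\theta_{j}-4\gamma_{j}\sin^{2}\theta_{j},
\qquad
\theta_{j}'=\Omega_{j}\sqrt{c}-(q+\gamma_{j})\sin2\theta_{j}.
\end{equation}

Let $k_{0}\leq k<K$. We say that $p$ is \emph{$k$-ready} at time $t_{*}$ if
\begin{itemize}
\item[(R1)] $p=0$ on $[b(t_{*})-1/4,+\infty)$, and $y\leq1/4$ on $[0,t_{*}]$,
\item[(R2)] $\sum_{j}J_{j}(t_{*})\leq2\rho$, and $J_{j}(t_{*})\leq4^{-n}\rho$ for $j>k+1$.
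\end{itemize}

\subsection{The effect of one bump}

\begin{lemma}\label{lemma:kick}
Let $p$ be $k$-ready at $t_{*}\in[0,T-4]$, and let $I_{j}:=J_{j}(t_{*})$. We can add to $p$ a smooth function, supported in $[b(t_{*})+1/2,b(t_{*})+9/2]$ and satisfying (\ref{pbounds}), with the following effect. The solution is unchanged on $[0,t_{*}]$, condition (R1) holds at $t_{*}+4$, and the increments $\Delta_{j}:=\log J_{j}(t_{*}+4)-\log I_{j}$ are
\begin{equation}\label{transfer}
\Delta_{j}=O(\kappa n^{3}\rho^{3})+
\begin{cases}
\kappa\,\dfrac{N_{k+1}}{2N_{k}}\,I_{k}^{2}&\mbox{if }j=k+1,\\[1.5ex]
-\kappa I_{k}I_{k+1}&\mbox{if }j=k,\\
0&\mbox{otherwise}.
\end{cases}
\end{equation}
If $k=1$, we can instead obtain
\begin{equation}\label{inject}
\Delta_{1}=\kappa+O(\kappa n\rho),\qquad\qquad\Delta_{j}=O(\kappa n\rho)\quad\mbox{for }j>1 .
\end{equation}
\end{lemma}

We speak of a \emph{transfer} in case (\ref{transfer}) and of an \emph{injection} in case (\ref{inject}).

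\hd{Proof}

Set $b_{*}:=b(t_{*})$, $v_{*}:=b'(t_{*})$, $\Lambda:=\pi N_{k}$ and $a:=\kappa/\Lambda$. We add to $p$ the function
$$a\,\psi\left(\frac{s-b_{*}}{v_{*}}\right).$$
The profile $\psi$, chosen below, is supported in $[1,3]$, and $|\psi^{(h)}|$ is at most $n^{h}$ times a constant depending only on $h$. This gives the required support and bounds. By (R1) we have $s\leq b_{*}+1/4$ on $[0,t_{*}]$, so the past is unchanged. From now on we translate time so that $t_{*}=0$, and we work on $[0,4]$.

\hd{A priori bounds}

As long as $J_{j}\leq2I_{j}$ for all $j$, condition (R2) gives
\begin{equation}\label{moments}
\sum_{j}\Omega_{j}^{h}J_{j}=O(\Lambda^{h}\rho)\qquad\mbox{for }h=0,1,2 .
\end{equation}
Here we used $\Omega_{j}=O(\Lambda)$ for $j\leq k+1$, and $\Omega_{j}=O(2^{j}\Lambda)$ for all $j\leq n$. In particular $y=O(\rho)<1/4$, so the solution meets only the new bump.

We have $y'=-\sum_{j}\Omega_{j}J_{j}\sin2\theta_{j}=O(\Lambda\rho)$, and $y''=O(\Lambda^{2}\rho)$ by (\ref{xeq}). Since $\Lambda\geq n$, it follows that $s'=O(\Lambda/n)$ and $s''=O(\Lambda^{2}/n)$. Hence
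\begin{equation}\label{cbounds}
c-1=O(\kappa/\Lambda),\qquad c'=O(\kappa),\qquad c''=O(\kappa\Lambda).
\end{equation}
By (\ref{polar}) we get $J_{j}=I_{j}(1+O(\kappa))$, so all these estimates hold on the whole of $[0,4]$. Moreover $b(4)-1/4\geq b_{*}+4v_{*}-4/T-1/4\geq b_{*}+3v_{*}$, which proves (R1) at the final time.

\hd{Very high frequencies}

Let $\Omega_{j}>\rho^{-3}\Lambda$. The second equation in (\ref{polar}) yields
$$2q\cos2\theta_{j}=\frac{q}{\Omega_{j}\sqrt{c}}\,(\sin2\theta_{j})'+O(\kappa^{2}).$$
We integrate by parts and use (\ref{cbounds}). The result is
$$\Delta_{j}=O(\kappa\Lambda/\Omega_{j}+\kappa^{2}+1/T)=O(\kappa\rho^{3}).$$
These indices are greater than $k+1$, so this agrees with both (\ref{transfer}) and (\ref{inject}).

\hd{Comparison with free oscillations}

Let us set
$$\vartheta_{j}(t):=\theta_{j}(0)+\pi N_{j}t,\qquad
y_{0}:=\sum_{j}I_{j}\cos^{2}\vartheta_{j},\qquad Y:=\iota y_{0}/v_{*},$$
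$$\bar s(t):=b_{*}+v_{*}t+\iota y_{0}(t),\qquad\bar c(t):=1+a\psi(t+Y(t)).$$
For every $j$, (\ref{small}), (\ref{polar}) and (\ref{cbounds}) give $\theta_{j}-\vartheta_{j}=O(\kappa(1+\Omega_{j}/\Lambda))$. Summing by means of (\ref{moments}), and recalling that $1/T\leq\kappa\rho$, we find
$$s-\bar s=O(\kappa\rho),\qquad s'-\bar s'=O(\kappa\rho\Lambda).$$
It follows that
$$c'-\bar c'=O\left(an^{2}\cdot\kappa\rho\cdot\Lambda/n+an\cdot\kappa\rho\Lambda\right)=O(\kappa^{2}),$$
and therefore $2q=\bar c'/2+O(\kappa^{2})$.

Now let $\Omega_{j}\leq\rho^{-3}\Lambda$. Then $\theta_{j}-\vartheta_{j}=O(\kappa\rho^{-3})=O(\rho^{3})$, so that
\begin{equation}\label{frozen}
\Delta_{j}=\frac12\int_{0}^{4}\bar c'\cos2\vartheta_{j}\,dt+O(\kappa\rho^{3}).
\end{equation}

To evaluate these integrals, fix a smooth $\chi$ supported in $(1,3)$ whose integer translates add up to $1$. A mollification of the indicator function of $[3/2,5/2]$ will do. If $g$ and $F$ are smooth and $1$-periodic, integrating by parts $h$ times gives
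\begin{equation}\label{periodic}
\int_{0}^{4}(\chi g)^{(h)}F\,dt=(-1)^{h}\int_{0}^{1}gF^{(h)}\,dt=\int_{0}^{1}g^{(h)}F\,dt .
\end{equation}
We also note that $Y=O(\rho)$ and $Y'=O(\rho\Lambda)$.

\hd{Injection}

Let $k=1$ and $\psi:=2\chi\sin2\vartheta_{1}$. Then $\bar c'=a\psi'(t)+O(\kappa n\rho)$. By (\ref{periodic}), the integral $\frac a2\int\psi'\cos2\vartheta_{j}$ equals $a\pi N_{1}=\kappa$ if $j=1$, and it vanishes otherwise. This proves (\ref{inject}).

\hd{Transfer}

The phase $\Theta:=2\vartheta_{k+1}-4\vartheta_{k}$ satisfies $\Theta'=2\pi k$. We choose
$$\psi:=-\frac{8v_{*}^{2}}{\pi^{2}k^{2}}\,\chi\sin\Theta,
\qquad\mbox{and we set}\qquad
P:=\psi+\psi'Y+\tfrac12\psi''Y^{2}.$$
The derivative of $\psi(t+Y)-P$ is
$$\left[\psi'(t+Y)-\psi'-\psi''Y-\tfrac12\psi'''Y^{2}\right]+Y'\left[\psi'(t+Y)-\psi'-\psi''Y\right],$$
which is $O(n^{4}\rho^{3}+\Lambda n^{3}\rho^{3})=O(\Lambda n^{3}\rho^{3})$. Thus we can replace $\bar c'$ by $aP'$ in (\ref{frozen}). After an integration by parts we obtain
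\begin{equation}\label{Pint}
\Delta_{j}=\kappa\,\frac{N_{j}}{N_{k}}\int_{0}^{4}P\sin2\vartheta_{j}\,dt+O(\kappa n^{3}\rho^{3}).
\end{equation}

By (\ref{periodic}), only the Fourier coefficients of order $\pm k$ of the functions $Y^{h}\sin2\vartheta_{j}$, with $h=0,1,2$, contribute. The orders that occur in these functions are sums of at most three numbers $\pm N_{i}$. Such a sum is the corresponding sum of the numbers $\pm2^{i+2}n$, which is a multiple of $8n$, plus a remainder of size at most $3n+3$. It can equal $\pm k$ only if the multiple of $8n$ is zero. With two terms, the whole sum is then zero. With three terms, it is $\pm(N_{i+1}-2N_{i})=\pm i$. Hence the only contribution comes from $N_{k+1}-N_{k}-N_{k}$, and
$$\int_{0}^{4}P\sin2\vartheta_{j}\,dt=16\int_{0}^{1}y_{0}^{2}\sin2\vartheta_{j}\sin\Theta\,dt .$$
Since $y_{0}=\frac12\sum_{i}I_{i}(1+\cos2\vartheta_{i})$, the part of order $\pm k$ of $y_{0}^{2}\sin2\vartheta_{j}$ is
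\begin{equation}\label{triad}
\tfrac1{16}I_{k}^{2}\sin\Theta\quad\mbox{if }j=k+1,\qquad\qquad
-\tfrac18I_{k}I_{k+1}\sin\Theta\quad\mbox{if }j=k,
\end{equation}
and it is zero otherwise. So the integral in (\ref{Pint}) equals $I_{k}^{2}/2$, $-I_{k}I_{k+1}$ and $0$, respectively. This proves (\ref{transfer}).\qed

\subsection{Proof of Proposition~\ref{prop:cascade}}

We start with $p=0$, which is $k_{0}$-ready at time $0$. We apply Lemma~\ref{lemma:kick} at times $0,4,8,\ldots$ according to the following rule.
\begin{itemize}
\item If $k_{0}=1$, we first perform injections until $J_{1}\geq\rho$.
\item Then, for $k=k_{0},\ldots,K-1$ in turn, we perform transfers of index $k$ until $J_{k}\leq\rho/(4n)$.
\end{itemize}
We claim that the procedure is well defined, and that it ends after at most $5n/\kappa$ injections and at most $60n^{3}/(\kappa\rho^{2})$ transfers of each index.

As long as these numbers are not exceeded, the elapsed time is less than $T-5$. Moreover, for each $j$ the error terms in (\ref{transfer}) and (\ref{inject}) add up to
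\begin{equation}\label{errors}
O(n^{2}\rho+n^{7}\rho)=O(1/n).
\end{equation}
Thus, until the transfers of index $j-1$ begin, each $J_{j}$ with $j>k_{0}$ stays within a factor $2$ of $\rho\exp(-2n)$. This gives the second part of (R2).

Each injection raises $\log J_{1}$ by an amount between $\kappa/2$ and $2\kappa$. Hence the injections end within the claimed number, and (R2) holds while they last. In both cases $k_{0}=1$ and $k_{0}>1$, the transfers begin with $J_{k_{0}}=\rho(1+O(\kappa))$.

Next consider
$$W:=\sum_{j}\frac{2^{j+2}n}{N_{j}}\,J_{j},$$
whose weights lie in $[1,1+1/n]$. In a transfer we have $\Delta_{j}=O(\kappa\rho^{2})$, so the increment of $J_{j}$ is $I_{j}(\Delta_{j}+O(\kappa^{2}\rho^{4}))$. The two main terms of (\ref{transfer}) cancel in the increment of $W$, which is therefore $O(\kappa n^{3}\rho^{4})$. It follows that
\begin{equation}\label{total}
\sum_{j}J_{j}=\rho\,(1+O(1/n))
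\end{equation}
after every transfer. This gives the first part of (R2).

While $J_{k}>\rho/(4n)$, each transfer of index $k$ raises $\log J_{k+1}$ by at least
$$\frac{\kappa\rho^{2}}{16n^{2}}-O\left(\frac{\kappa\rho^{2}}{n^{5}}\right)\geq\frac{\kappa\rho^{2}}{20n^{2}}.$$
But $J_{k+1}$ starts above $\rho\exp(-2n)/2$ and stays below $2\rho$. So there are fewer than $60n^{3}/(\kappa\rho^{2})$ such transfers, and the claim is proved.

At the end, (\ref{errors}) shows that $J_{j}\leq\rho/(3n)$ for all $j<K$. By (\ref{total}) we conclude that $J_{K}\geq\rho/2$. During the next unit of time $c\equiv1$, the angle $\theta_{K}$ increases by more than $\pi$, and $J_{K}\geq\rho/4$. Thus $x_{K}^{2}\geq\rho/4$ at some time, which is (\ref{arrival}).

The bumps have disjoint supports contained in $(0,2T)$, so (\ref{pbounds}) holds. Finally, $s$ has remained in $[-1,2T]$, so the values of $m$ outside the range in (\ref{mform}) play no role.\qed

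\section{Tools for prescribed nonlinearities}\label{sec:control}

\subsection{An averaged control system}

Fix $B\neq0$ and integers $\beta\geq2$ and $K\geq2$. For $J,\varphi\in\re^{K}$ and $\xi\in\re$ we set
$$\theta_{j}:=2^{j}\xi+\varphi_{j},\qquad Z:=\frac12\sum_{j=1}^{K}J_{j}\cos2\theta_{j},$$
and we write $\avg$ for the mean with respect to $\xi$. We consider the system
\begin{equation}\label{averaged}
J_{j}'=2^{j}BJ_{j}\,\avg\left[(\Gamma+Z)^{\beta}\sin2\theta_{j}\right],\qquad
\varphi_{j}'=2^{j}B\,\avg\left[(\Gamma+Z)^{\beta}\cos^{2}\theta_{j}\right],
\end{equation}
with a scalar control $\Gamma(t)$. Since $\sum_{j}J_{j}'=-B\avg[(\Gamma+Z)^{\beta}\partial_{\xi}Z]=0$, the open simplex
$$\Sigma:=\left\{J\in\re^{K}:J_{j}>0,\ \textstyle\sum_{j}J_{j}=1\right\}$$
is invariant, and the solutions starting there are global.

\begin{lemma}[Controllability]\label{lemma:control}
For every $J^{0}\in\Sigma$ there exist $T_{0}>0$, a trigonometric polynomial $\Gamma$, and a solution to (\ref{averaged}) such that
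\begin{equation}\label{steer}
J(0)=J^{0},\qquad J_{K}(T_{0})>\frac12,\qquad
\Gamma(0)+\frac12\sum_{j}J_{j}^{0}\cos2\varphi_{j}(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
It is enough to obtain the first two conditions with a piecewise constant control. Indeed, such a control is the limit in $L^{1}(0,T_{0})$ of uniformly bounded trigonometric polynomials with any prescribed value at $0$, and the corresponding solutions converge.

The means in (\ref{averaged}) depend on $\varphi$ only through the angles $\Theta_{j}:=2\varphi_{j+1}-4\varphi_{j}$, taken modulo $2\pi$. We thus have a system on $\Sigma\times\mathbb{T}^{K-1}$ which is analytic in the state and polynomial in $\Gamma$. Computing as in (\ref{triad}), we find
$$J'=\Gamma^{\beta-2}V(J,\Theta)+\ldots,\qquad\qquad\Theta'=\Gamma^{\beta-1}\omega(J)+\ldots,$$
where the dots stand for lower powers of $\Gamma$, and
$$\omega_{j}(J)=2^{j-1}\beta B(J_{j+1}-J_{j}),\qquad V_{j}=F_{j-1}-F_{j},$$
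$$F_{j}=\binom{\beta}{2}2^{j-3}BJ_{j}^{2}J_{j+1}\sin\Theta_{j}\quad(1\leq j<K),\qquad F_{0}=F_{K}=0 .$$

Let $U(J,\Theta,\Gamma)$ be the full right-hand side of the equation for $J$. It takes its values in the space $\Pi$ of vectors with zero sum. The linear map $\omega$ is an isomorphism from $\Pi$ onto $\re^{K-1}$, and the range of $V(J,\cdot)$ is a neighborhood of $0$ in $\Pi$. Consequently, for each $J\in\Sigma$ and each nonzero linear functional $L$ on $\Pi$, the analytic function $L(U(J,\cdot,\cdot))$ is positive somewhere. In particular, its zeros form a null set.

We now use a saturation argument, as is customary in geometric control theory~\cite{jurdjevic}. Let $\mathcal{R}$ be the closure in $\Sigma\times\mathbb{T}^{K-1}$ of the set that can be reached from $\{J^{0}\}\times\mathbb{T}^{K-1}$ with piecewise constant controls. It is forward invariant under every constant control. Let $z\geq0$, apply the constant control $\Gamma$ for a time $z\Gamma^{1-\beta}$, and let $\Gamma\to+\infty$. This shows that $\mathcal{R}$ is invariant under
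$$(J,\Theta)\mapsto(J,\Theta+z\omega(J)).$$
The set $S:=\{J\in\Sigma:\{J\}\times\mathbb{T}^{K-1}\subseteq\mathcal{R}\}$ is closed in $\Sigma$ and contains $J^{0}$. By Kronecker's theorem, $J\in S$ whenever $(J,\Theta)\in\mathcal{R}$ for some $\Theta$ and the components of $\omega(J)$ are rationally independent.

It suffices to prove that $S=\Sigma$. If not, $S$ has a boundary point in the connected set $\Sigma$. Any $J^{*}\in\Sigma\setminus S$ close enough to it has a nearest point $J\in S$. By the above, we can choose $(\Theta,\Gamma)$ so that $U=U(J,\Theta,\Gamma)$ satisfies
$$(J^{*}-J)\cdot U>0,\qquad\qquad k\cdot\omega(U)\neq0\quad\forall k\in\mathbb{Z}^{K-1}\setminus\{0\}.$$
Follow the trajectory from $(J,\Theta)$ with this constant control. Each function $k\cdot\omega(J(t))$ is analytic and nonconstant, so $J(t)\in S$ for all but countably many $t>0$. For small $t>0$ the point $J(t)$ is closer to $J^{*}$ than $J$ is, a contradiction.
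\end{proof}

\subsection{Flat data}

The next lemma allows us to keep $|A^{1/2}u|^{2}$ close to the critical point.

\begin{lemma}\label{lemma:flat}
Let $s_{0}>0$, $0<\alpha<1/4$, and let $N\geq1$ be an integer. Consider the finite data for which the solution to (\ref{L}) with $c\equiv1$ satisfies
\begin{equation}\label{flat}
|A^{1/2}w(t)|^{2}=s_{0}+O(t^{N})\qquad\mbox{as }t\to0 .
\end{equation}
These data are dense in $\{(u_{0},u_{1})\in V_{\alpha}:|A^{1/2}u_{0}|^{2}=s_{0}\}$.
\end{lemma}

\begin{proof}
It suffices to approximate a finite datum in this set. For large $\lambda$ we add $N$ new components, with frequencies $\ell_{j}$ such that $|\ell_{j}-j\lambda|\leq d$. Set $\gamma_{j}:=\delta\ell_{j}^{2\sigma}=o(\lambda)$. Given $z_{j}\in\mathbb{C}$, we can choose the data of the $j$-th component so that its contribution to $|A^{1/2}w(t)|^{2}$ is
$$\exp(-2\gamma_{j}t)\left\{|z_{j}|+\operatorname{Re}\left[z_{j}\exp\left(2it(\ell_{j}^{2}-\gamma_{j}^{2})^{1/2}\right)\right]\right\}.$$
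The squared norm of these data in $V_{\alpha}$ is $O(\lambda^{4\alpha}|z_{j}|)$.

For $h=1,\ldots,N$, take the $h$-th derivative at $0$ of the total new contribution, and divide it by $(2\lambda)^{h}$. This is a continuous function of $z$, equal to
$$(Qz)_{h}+o(1)|z|\quad\mbox{as }\lambda\to+\infty,\qquad\mbox{where }(Qz)_{h}:=\sum_{j=1}^{N}\operatorname{Re}\left[z_{j}(ij)^{h}\right].$$
The real linear map $Q:\mathbb{C}^{N}\to\re^{N}$ is onto, because a nonzero polynomial of degree at most $N$ cannot vanish at $0,i,\ldots,Ni$. The corresponding normalized derivatives for the original datum are $O(1/\lambda)$.

We restrict $Q$ to a subspace on which it is an isomorphism and apply Brouwer's fixed point theorem. This gives $z=O(1/\lambda)$ for which all $N$ derivatives of the full sum vanish. The added data tend to $0$ in $V_{\alpha}$ because $4\alpha<1$. Finally, we restore the value $s_{0}$ at $t=0$ by multiplying the whole datum by a factor that tends to $1$.
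\end{proof}

\section{Proof of main results}\label{sec:proofs}

In each case we verify the assumption of Lemma~\ref{lemma:baire}. We call a triple $(m,w_{0},w_{1})$ \emph{simple} if $m\in C^{\infty-}$, the datum is finite, and $m$ equals a constant in a neighborhood of $|A^{1/2}w_{0}|^{2}$. By a small change of the datum we can always ensure that $\langle Aw_{0},w_{1}\rangle\neq0$.

When we use Proposition~\ref{prop:cascade}, the $f_{j}$ are chosen by means of (\ref{gaps}) so that the first part of (H1) holds. We write $x\approx y$ if $x/y$ lies between two fixed powers of $n$. By (\ref{pbounds}) and interpolation, if $|v|\tau\leq1$ and $\gamma>0$, then
\begin{equation}\label{holder}
\left\|p\left(\frac{\cdot-s_{0}}{v\tau}\right)\right\|_{C^{\gamma}}\leq C(\gamma)\,\kappa\,2^{-k_{0}}\left(\frac{n}{|v|\tau}\right)^{\gamma}.
\end{equation}
By (\ref{arrival}), at some time in $[0,T\tau]$ we have
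\begin{equation}\label{growth}
|A^{1/2+\ep}u(t)|^{2}\geq\ell_{K}^{4\ep}\,|v|\tau\rho/4 .
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:holder}}

Simple triples are dense in $X$. To see this, first truncate the datum. Then compose $m$ with a $1$-Lipschitz map which is uniformly close to the identity and constant near $|A^{1/2}w_{0}|^{2}$, and mollify. These approximations converge uniformly and are bounded in $C^{\beta'}$ for each $\beta'<\beta$. By interpolation they converge in $C^{\beta-}$.

Fix a simple triple in $X$ with $v\neq0$, and let $\mu:=m(s_{0})$. Fix $0<\beta'<\beta''<\beta$. Since $2\sigma<1-\beta''$ and $\sigma<2\ep(1-\beta'')$, there is $r>1$ such that
$$4\ep r>1,\qquad\qquad2\sigma r<1-\beta''.$$
Let $\tau\to0^{+}$, and choose
$$n:=\lceil\log^{2}\tau\rceil,\qquad\kappa:=\tau^{\beta''},\qquad k_{0}:=1,\qquad2^{K}\approx\tau^{1-r}.$$
For small $\tau$ we have $1<K\leq n$ and $\kappa\leq\rho^{6}$. The $f_{j}$ are distinct and orthogonal to the datum, and
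$$\ell_{K}\approx\tau^{-r},\qquad\qquad T\tau\approx\tau^{1-\beta''}.$$
Thus (H1) holds. So does (H2), because its left-hand side is bounded independently of $\tau$.

We replace $m(x)$ by
\begin{equation}\label{newm}
m(x)+\mu\,p\left(\frac{x-s_{0}}{v\tau}\right),
\end{equation}
and the datum by (\ref{newdata}). Since $T|v|\tau\to0$, the new nonlinearity satisfies (\ref{mform}), and its infimum is positive. By (\ref{holder}), its distance from $m$ in $C^{\beta'}$ is $O(n\tau^{\beta''-\beta'})$. The new data converge to $(w_{0},w_{1})$ in $V_{\infty}$, because $\exp(-n)$ decays faster than any power of $\tau$.

The right-hand side of (\ref{growth}) is $\approx\tau^{1-4\ep r}$, which tends to $+\infty$, while $T\tau\to0$. Hence, for any $R$, the new triples are eventually $R$-inflating. Since $\beta'<\beta$ is arbitrary, such triples are dense in $X$.\qed

\subsection*{Proof of Theorem~\ref{thm:deg}}

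Let $X_{0}$ be the set of simple triples in which $m\geq0$ and $m$ vanishes near $|A^{1/2}w_{0}|^{2}$. Let $X$ be its closure in $C^{\beta-}\times V_{\infty}$. Every triple in $X$ satisfies $m\geq0$ and $m(|A^{1/2}u_{0}|^{2})=0$. It suffices to approximate each triple of $X_{0}$ with $v\neq0$ by $R$-inflating triples of $X_{0}$.

\hd{A cascade on a low plateau}

Fix $0<\beta'<\beta''<\beta$. Since $\sigma(2+\beta'')<1$ and $\sigma<2\ep$, there is $r>1+\beta''/2$ such that $2\sigma r<1<4\ep r$. Let $\tau\to0^{+}$, and choose
$$n:=\lceil\log^{2}\tau\rceil,\qquad\mu:=\tau^{\beta''},\qquad\kappa:=\rho^{6},\qquad k_{0}:=1,\qquad2^{K}\approx\tau^{1+\beta''/2-r}.$$
Then $\ell_{K}\approx\tau^{-r}$ and $T\tau\approx\tau$, so Proposition~\ref{prop:cascade} applies as before.

Let $\zeta:\re\to[0,1]$ be smooth, supported in $[-2,2T+1]$, equal to $1$ on $[-1,2T]$, and nondecreasing on $(-\infty,0]$. We take its derivatives bounded independently of $T$. The new nonlinearity is
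$$\widetilde m(x):=m(x)+\mu\,\zeta(s)(1+p(s)),\qquad\mbox{where }s=\frac{x-s_{0}}{v\tau}.$$
It is nonnegative and satisfies (\ref{mform}) for small $\tau$. Its distance from $m$ in $C^{\beta'}$ is $O(\tau^{\beta''}(n/\tau)^{\beta'})$, which tends to $0$. The solution $u$ with datum (\ref{newdata}) satisfies (\ref{growth}), whose right-hand side is $\approx\tau^{1-4\ep r}\to+\infty$.

\hd{Restoring the degeneracy}

Since $\widetilde m(s_{0})>0$, we move the initial time backwards. We use the rescaled variables of section~\ref{sec:cascade} on $[-3,0]$, where $b'=1+O(\tau)$.

We have $s(0)=0$ and $s'(0)=1$. Consider the largest interval in $[-3,0]$, with right endpoint $0$, on which $s'>0$. There (\ref{xeq}) holds with the nondecreasing coefficient $c=\zeta(s)$. Hence $G_{j}:=(x_{j}')^{2}+\Omega_{j}^{2}c\,x_{j}^{2}$ satisfies $G_{j}'\geq-4\gamma_{j}G_{j}$, and so
$$(x_{j}')^{2}\leq2G_{j}(0)\leq2\Omega_{j}^{2}\exp(-2n).$$
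As $x_{j}(0)=0$, both $x_{j}$ and $x_{j}'$ are $O(\Omega_{j}\exp(-n))$. Therefore
$$y'=O\left(n^{2}4^{n}\exp(-2n)\right)=o(1),\qquad s'=1+o(1).$$
It follows that the interval is the whole of $[-3,0]$, and that $s(-3)=-3+o(1)$.

Consequently $\widetilde m$ vanishes near $|A^{1/2}u(-3\tau)|^{2}$, and the triple
$$(\widetilde m,\ u(-3\tau),\ u'(-3\tau))$$
belongs to $X_{0}$. Its components along the $f_{j}$ decay faster than any power of $\tau$, and the finitely many other components have moved by $O(\tau)$. So its datum converges to $(w_{0},w_{1})$ in $V_{\infty}$. Since the equation is autonomous, this triple is eventually $R$-inflating.\qed

\subsection*{Proof of Theorem~\ref{thm:rough}}

Let $X$ consist of the triples with $\inf m>0$ that lie in the closure of the simple triples in $C^{\beta}\times V_{\alpha}$. It contains $(1,0,0)$. Fix a simple triple $(m,\widehat w_{0},\widehat w_{1})$ in $X$, and let $\mu:=m(|A^{1/2}\widehat w_{0}|^{2})$.

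By our assumptions there is $\alpha'\in(\alpha,1/4)$ such that $2\sigma\max\{1,\alpha'/\ep\}<1-4\alpha'\beta$. Hence we can find $r>r_{0}>1$ with
\begin{equation}\label{exponents}
r_{0}(1-4\alpha'\beta)>1,\qquad\ep r>\alpha'r_{0},\qquad2\sigma r<1 .
\end{equation}

We first make $v$ large. Let $f$ be an element of $\{e_{k}\}$ with frequency $\nu\to+\infty$, and set
$$w_{0}:=\widehat w_{0}+\nu^{-1-2\alpha'}f,\qquad w_{1}:=\widehat w_{1}+\nu^{-2\alpha'}f .$$
The added terms tend to $0$ in $V_{\alpha}$, and $v=2\nu^{1-4\alpha'}+O(1)$. Next we choose
$$n:=\lceil\log^{2}\nu\rceil,\qquad\kappa:=\nu^{-4\alpha'(r_{0}-1)},\qquad\tau:=\frac{1}{n\nu T},\qquad2^{k_{0}}\approx\tau\nu^{r_{0}},\qquad2^{K}\approx\tau\nu^{r}.$$
Since $\tau\nu^{r_{0}}\approx\nu^{(r_{0}-1)(1-4\alpha')}$, for large $\nu$ we have $1<k_{0}<K\leq n$ and $\kappa\leq\rho^{6}$. Moreover
$$\ell_{k_{0}}\approx\nu^{r_{0}},\qquad\ell_{K}\approx\nu^{r},\qquad v\tau\approx\nu^{-4\alpha'r_{0}},\qquad\kappa\,2^{-k_{0}}\approx\nu^{1-r_{0}}.$$
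In particular the $f_{j}$ are distinct and orthogonal to $w_{0}$ and $w_{1}$.

Condition (H1) follows from $T\tau=1/(n\nu)$ and $2\sigma r<1$. To check (H2), let $z$ be the component of $w$ along $f$. Gronwall's lemma on $[0,1/\nu]$ gives $(z')^{2}+\nu^{2}z^{2}=O(\nu^{-4\alpha'})$. So the left-hand side of (H2) is $O(\nu^{2-4\alpha'})=O(\nu v)$, while the right-hand side is $n\nu v/2$.

We take the nonlinearity (\ref{newm}) and the datum (\ref{newdata}). Since $s_{0}\to|A^{1/2}\widehat w_{0}|^{2}$ and $Tv\tau\to0$, this is a simple triple in $X$, and (\ref{mform}) holds. Up to powers of $n$, we have the following estimates.
\begin{itemize}
\item By (\ref{holder}), the change of $m$ in $C^{\beta}$ is at most $\nu^{1-r_{0}+4\alpha'\beta r_{0}}$.
\item The component along $f_{k_{0}}$ has squared norm $\nu^{4(\alpha-\alpha')r_{0}}$ in $V_{\alpha}$. The components along the other $f_{j}$ decay faster than any power of $\nu$.
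\item The right-hand side of (\ref{growth}) is $\nu^{4\ep r-4\alpha'r_{0}}$.
\end{itemize}
By (\ref{exponents}) and $\alpha<\alpha'$, the first two quantities tend to $0$ and the third tends to $+\infty$. Since $T\tau\to0$, Lemma~\ref{lemma:baire} applies. The resulting residual set is dense in $X$, so it contains triples arbitrarily close to $(1,0,0)$.\qed

\subsection*{Proof of Theorem~\ref{thm:fixed}}

After a rescaling of time, which changes $\delta$ and $B$, we may assume that $\mu=1$. Let $X$ be the set of data in the statement, with $m$ fixed. Choose $N$ with $N(1-4\alpha\beta)>4\alpha$. By Lemma~\ref{lemma:flat}, it suffices to approximate a finite datum $(w_{0},w_{1})\in X$ that satisfies (\ref{flat}).

\hd{Choice of the data}

Fix $\eta>0$ and $R\geq1$, and take $K\geq2$ with $2^{4\alpha K}\eta>4R^{2}$. Since $2^{4\alpha}<2$, there is $J^{0}\in\Sigma$ such that $\sum_{j}2^{4\alpha j}J_{j}^{0}\leq2$. Let $T_{0}$, $\Gamma$ and $\varphi(0)$ be given by Lemma~\ref{lemma:control}. We can write
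$$G(t):=\Gamma(t)-\frac12=g_{0}+\sum_{i=1}^{I}g_{i}\cos^{2}(\nu_{i}t+\psi_{i}),$$
with distinct $\nu_{i}>0$, and with $g_{i}\geq0$ for $i\geq1$.

All these objects stay fixed while $\lambda\to+\infty$. We set
$$E:=\eta\lambda^{-4\alpha},\qquad\qquad\tau:=\frac{1}{\lambda E^{\beta}}.$$
Our assumptions on $\alpha$ and $N$ give
\begin{equation}\label{limits}
\tau\lambda^{2\sigma}\to0,\qquad\tau\lambda\to+\infty,\qquad\tau^{N}=o(E).
\end{equation}
We say that a component $z$ of frequency $\ell$ has energy $\mathcal{E}$ and phase $\theta$ if $(\ell z,z')=\sqrt{\mathcal{E}}(\cos\theta,-\sin\theta)$. The new datum is the sum of
\begin{itemize}
\item the datum $(1+Eg_{0}/s_{0})^{1/2}(w_{0},w_{1})$,
\item for $1\leq i\leq I$, a component with frequency within $d$ of $\nu_{i}/\tau$, energy $Eg_{i}$ and phase $\psi_{i}$,
\item for $1\leq j\leq K$, a component with frequency $\ell_{j}$ within $d$ of $2^{j}\lambda$, energy $EJ_{j}^{0}$ and phase $\varphi_{j}(0)$.
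\end{itemize}
For large $\lambda$ all these parts are mutually orthogonal. The last condition in (\ref{steer}) says exactly that $|A^{1/2}u_{0}|^{2}=s_{0}$. The squared distance from $(w_{0},w_{1})$ in $V_{\alpha}$ is at most $2\eta+o(1)$.

\hd{Passing to the limit}

We consider the solution at time $\tau t$, with $t\in[0,T_{0}]$. Let $EJ_{j}(t)$ and $\theta_{j}(t)$ be the energy and the phase of the component with frequency $\ell_{j}$. We argue on the largest interval $[0,t_{1}]\subseteq[0,T_{0}]$ on which
\begin{equation}\label{boot}
\sum_{j}J_{j}\leq2,\qquad\qquad\left||A^{1/2}u|^{2}-s_{0}\right|\leq(\max|G|+3)E .
\end{equation}
There the coefficient $c:=m(|A^{1/2}u|^{2})$ is $1+O(E^{2})$.

By (\ref{flat}), (\ref{limits}) and Gronwall's lemma, the first part of the solution contributes $s_{0}+Eg_{0}+o(E)$ to $|A^{1/2}u|^{2}$. In the variable $t$, the equations of the second part have coefficients that converge uniformly to those of $z''+\nu_{i}^{2}z=0$. So that part contributes $E(G(t)-g_{0})+o(E)$. Altogether
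\begin{equation}\label{sexp}
|A^{1/2}u|^{2}=s_{0}+ED+o(E),\qquad\mbox{where }D:=G(t)+\sum_{j}J_{j}\cos^{2}\theta_{j}.
\end{equation}
Hence $\tau\ell_{j}(c-1)=2^{j}BD^{\beta}+o(1)$. Moreover $\tau\ell_{j}=2^{j}E^{-\beta}+o(1)$, and the damping terms are $o(1)$ by (\ref{limits}). Writing $\theta_{j}=2^{j}E^{-\beta}t+\varphi_{j}$, we obtain
$$J_{j}'=2^{j}BJ_{j}D^{\beta}\sin2\theta_{j}+o(1),\qquad
\varphi_{j}'=2^{j}BD^{\beta}\cos^{2}\theta_{j}+o(1).$$

We now use the first order averaging theorem \cite[Chapter~2]{svm}. Let $F(t,\xi,z)$ be smooth and periodic in $\xi$, and let the solution to $z'=\avg F$ with a given initial value exist on $[0,T_{0}]$. Then solutions to $z'=F(t,t/h,z)+o(1)$ with the same initial value converge to it uniformly as $h\to0$.

Here $h=E^{\beta}$. When $\sum_{j}J_{j}=1$ we have $D=\Gamma+Z$, so the limit is the solution to (\ref{averaged}) given by Lemma~\ref{lemma:control}. In view of (\ref{sexp}), both inequalities in (\ref{boot}) are strict for large $\lambda$. Hence $t_{1}=T_{0}$.

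For large $\lambda$ we thus have $J_{K}>1/2$ on a fixed interval ending at $T_{0}$, and $\cos^{2}\theta_{K}=1$ at some point of that interval. At the corresponding time, which is at most $T_{0}\tau\to0$,
$$|A^{1/2+\alpha}u|^{2}\geq\ell_{K}^{4\alpha}E/2\geq2^{4\alpha K}\eta/4>R^{2}.$$
Since $\eta$ is arbitrary, Lemma~\ref{lemma:baire} applies with $\ep=\alpha$.\qed

\subsection*{Proof of Corollary~\ref{cor:map}}

If $\alpha<1/4$ and $4\alpha\beta<1-2\sigma$, the pair is not solvable by Theorem~\ref{thm:rough}. If $\alpha\geq1/4$ and $\beta<1-2\sigma$, it is not solvable by Theorem~\ref{thm:holder}, applied with exponent $1-2\sigma$ and with $\ep=1/4$. This proves all the negative statements.

The positive statements are known. For $\sigma=0$ this is the classical theorem (see \cite{ap} and the introduction of~\cite{gg:strong}). For $\sigma>0$ and $\alpha<1/4$ it is \cite[Theorem~2.2]{gg:strong}.

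In the remaining case $\sigma>0$, $\alpha\geq1/4$ and $\beta>1-2\sigma$. Choose $\alpha'<1/4$ with $4\alpha'\beta>1-2\sigma$, and take a local solution in $V_{\alpha'}$. By \cite[Proposition~5.5]{gg:strong}, the function $|A^{1/2}u(t)|^{2}$ is $4\alpha'$-H\"older continuous. So $u$ solves (\ref{L}) with a positive coefficient which is H\"older continuous of order greater than $1-2\sigma$. Such an equation is well posed in $V_{0}$ by \cite[Theorem~3.2]{gg:linear}. By linearity it is well posed in $V_{\alpha}$ as well.\qed

\end{document}
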